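\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf The fractional $p$-Laplacian flow in $\ren$. A short proof of existence and attraction for the fundamental solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V\'azquez proved that the evolution fractional $p$-Laplacian equation with $p>2$ and $0<s<1$ has a unique self-similar fundamental solution of each mass, that its profile decays like $|x|^{-(N+sp)}$, and that it attracts every integrable solution of that mass in $L^1$ and in $L^\infty$. We give a short proof of all these statements. One inequality of Kato type gives the smoothing effect, the tail bound, conservation of mass and a quantitative $L^1$ contraction. The profile is then the limit of a Cauchy family. No compactness, fixed point theorem, Sobolev inequality or regularity theory is needed. The only result we quote is the existence theorem for gradient flows in Hilbert spaces.
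\end{abstract}

\section{Introduction. The problem}

Fix $N\ge1$, $0<s<1$ and $p>2$, and consider the Gagliardo energy
\[
\cJ(f)=\frac1{2p}\iint |f(x)-f(y)|^p\,d\mu,\qquad d\mu=\frac{dx\,dy}{|x-y|^{N+sp}}\,.
\]
With this normalization its first variation is the fractional $p$-Laplacian
\[
\cL f(x)=P.V.\int\frac{\Phi(f(x)-f(y))}{|x-y|^{N+sp}}\,dy,\qquad \Phi(z)=|z|^{p-2}z .
\]
Our subject is the behaviour of the integrable solutions of
\begin{equation}\label{eq}
\partial_tu+\cL u=0,\qquad x\in\ren,\ t>0 .
\end{equation}
A solution is called \emph{fundamental}, with mass $M$, if $u(t)\to M\delta$ in the sense of distributions as $t\to0$. It is called \emph{self-similar} if it has the form $t^{-a}G(xt^{-b})$ for some real $a,b$ and some $G\in L^1(\ren)$.

\subsection{Background and related work}

For the classical $p$-Laplacian, Kamin and V\'azquez \cite{KV} showed by a rescaling method that Barenblatt's explicit solution governs the long-time behaviour. For equation \eqref{eq} no explicit profile is available, and one has to be constructed. This was done by V\'azquez \cite{V}, and Theorems \ref{thm.fs} and \ref{thm.ab} below are his. We know of no proof other than the original one. The range $p<2$ is treated along the same general lines in \cite{V2}.

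The proof in \cite{V} takes from the literature an $L^1$--$L^\infty$ estimate and the H\"older regularity theory of \cite{BLS}. It builds an upper barrier in three regions and proves conservation of mass by cut-off and energy estimates. It then finds periodic orbits of the rescaled flow by Schauder's theorem and lets the period tend to zero. A second barrier gives the lower bound for the tail, and a compactness and Lyapunov argument gives the convergence.

We keep two central ideas of \cite{V}: a barrier with tail $|x|^{-(N+sp)}$, and the dissipation of the $L^1$ distance between solutions that are not ordered. Other borrowed ideas are credited where they appear.

\subsection{Outline of the paper and main results}

The self-similarity exponents are
\begin{equation}\label{exp}
\beta=\frac1{N(p-2)+sp},\qquad \alpha=N\beta,\qquad\text{so that}\quad (p-2)\alpha+sp\beta=1 .
\end{equation}

\begin{theorem}\label{thm.fs}
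For each $M>0$, equation \eqref{eq} has exactly one self-similar fundamental solution with mass $M$. It is given by
\begin{equation}\label{UM}
U_M(x,t)=M^{sp\beta}\,t^{-\alpha}F\big(M^{-(p-2)\beta}x\,t^{-\beta}\big).
\end{equation}
The profile $F$ is continuous, positive, radial and strictly decreasing in $r=|x|$. There are constants $c_1,c_2>0$, depending only on $N,s,p$, such that
\[
c_1\,r^{-(N+sp)}\le F(r)\le c_2\,r^{-(N+sp)}\qquad\text{for } r\ge1 .
\]
\end{theorem}

We put $U_0=0$, and $U_M=-U_{-M}$ for $M<0$.

\begin{theorem}\label{thm.ab}
Let $u$ be the solution with initial datum $u_0\in L^1(\ren)$, of any sign, and let $M=\int u_0\,dx$. Then
\[
\lim_{t\to\infty}\|u(t)-U_M(t)\|_1=0,\qquad \lim_{t\to\infty}t^{\alpha}\|u(t)-U_M(t)\|_\infty=0 .
\]
\end{theorem}

The main tool is Lemma \ref{lem.kato}, which controls the part of a difference $u_1-u_2$ lying above a level $k$. We use it in four ways.

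\begin{itemize}
\item A level proportional to $t^{-\alpha}$ gives the smoothing effect for \emph{differences} of solutions (Section \ref{sec.basic}). This replaces the regularity theory.
\item Taking for $u_2$ a dilation of one fixed function gives the upper bound for the tail (Section \ref{sec.barr}).
\item Taking for $u_1$ a multiple of the same function gives conservation of mass (Section \ref{sec.mass}).
\item At level zero, the dissipation term forces solutions of equal mass together at a uniform rate (Section \ref{sec.diss}). This replaces the compactness, fixed point and Lyapunov arguments.
\end{itemize}

The profile is constructed in Section \ref{sec.ex}. Its remaining properties are read off from its equation in Section \ref{sec.pos}, without a second barrier. Convergence and uniqueness are proved in Section \ref{sec.ab}.

\medskip
\noindent{\sc Notations.} Space integrals and the norms $\|\cdot\|_q$ are taken over $\ren$ unless a domain is shown. We write $f_\pm=\max\{\pm f,0\}$ and $B_r=B_r(0)$. Positive constants $c,C$ may change from line to line.

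\section{Basic theory}\label{sec.basic}

\subsection{Existence and scaling}

The functional $\cJ$ is convex on $L^2$, lower semicontinuous by Fatou's lemma, and finite on a dense subspace $X$. From now on $\cL$ denotes its subdifferential. Since $\cJ$ is differentiable along $X$, this operator is single-valued: $f\in D(\cL)$ when $f\in X$ and there is $\cL f\in L^2$ with
\begin{equation}\label{weak}
\int \psi\,\cL f\,dx=\frac12\iint\Phi(f(x)-f(y))\,(\psi(x)-\psi(y))\,d\mu\qquad\text{for all }\psi\in X .
\end{equation}
Call $u\in C([0,\infty);L^2)$ \emph{admissible} if it is locally Lipschitz from $(0,\infty)$ into $L^2$ and $u(t)\in D(\cL)$ for all $t>0$. For such $u$ we write $\cP u=\partial_tu+\cL u$.

The result we quote is \cite[Th\'eor\`emes 3.1 and 3.2]{B}, which holds for any densely defined, convex, lower semicontinuous functional on a Hilbert space:

\begin{quote}
\emph{For every $f\in L^2$ there is a unique admissible $u$ with $u(0)=f$ and $\cP u=0$ for a.e.\ $t>0$. The maps $S_tf=u(t)$ form a semigroup.}
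\end{quote}

By uniqueness, $S_t$ commutes with the isometries of $\ren$. Likewise, if $u$ is an orbit of $S_t$, then so is $Au(Bx,|A|^{p-2}B^{sp}t)$ for $A\ne0$ and $B>0$. In particular, for $M,\lambda>0$ we have the orbits
\begin{equation}\label{scal}
-u(x,t),\qquad Mu(x,M^{p-2}t),\qquad u_\lambda(x,t):=\lambda^\alpha u(\lambda^\beta x,\lambda t).
\end{equation}

\subsection{The difference estimate}

The following inequality of Kato type is the usual computation behind the accretivity of $\cL$, see \cite{MRT} and \cite[Section 5]{V}. We keep the dissipation term
\[
\cD_k(w)=2^{2-p}\iint_{\{w(x)>k\ge w(y)\}}(w(x)-w(y))^{p-1}\,d\mu\ \ge0
\]
and allow the level $k$ to move.

\begin{lemma}\label{lem.kato}
Let $u_1,u_2$ be admissible, let $w=u_1-u_2$, and let $k\in C^1(0,\infty)$ be positive. Then $\int(w-k)_+\,dx$ is locally Lipschitz in $t>0$, and for a.e.\ $t$
\begin{equation}\label{kato}
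\frac d{dt}\int(w-k)_+\,dx+\cD_k(w)\le\int_{\{w>k\}}(\cP u_1-\cP u_2-k')\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We may choose $w$ so that $w(x,\cdot)$ is locally absolutely continuous for a.e.\ $x$. Then $\partial_t(w-k)_+=(\partial_tw-k')\mathbf 1_{\{w>k\}}$. The set $\{w>k\}$ has measure at most $\|w\|_2^2/k^2$, so this derivative is bounded in $L^1$, locally uniformly in $t$, and we may integrate it in $x$. It remains to prove that, at a fixed time,
\begin{equation}\label{kato0}
\int_{\{w>k\}}(\cL u_1-\cL u_2)\,dx\ge\cD_k(w).
\end{equation}
For $a\ge b$ we have $\Phi(a)-\Phi(b)\ge2^{2-p}(a-b)^{p-1}$, because for given $a-b$ the left side is smallest when $b=-a$. Take $\psi_n=\min\{1,n(w-k)_+\}\in X$ in \eqref{weak}. By symmetry in $x$ and $y$,
\[
\int\psi_n(\cL u_1-\cL u_2)\,dx\ge2^{2-p}\iint_{\{w(x)>w(y)\}}(w(x)-w(y))^{p-1}(\psi_n(x)-\psi_n(y))\,d\mu .
\]
The last integrand is nonnegative, and $\psi_n\to\mathbf 1_{\{w>k\}}$ pointwise and in $L^2$. Fatou's lemma gives \eqref{kato0}.
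\end{proof}

For a constant $k>0$ the map $f\mapsto\int(f-k)_+\,dx$ is continuous on $L^2$, so \eqref{kato} can be integrated from $t=0$. For $w(t)=S_tf_1-S_tf_2$ we get
\begin{equation}\label{contr}
\int(w(T)-k)_+\,dx+\int_0^T\cD_k(w(t))\,dt\le\int(f_1-f_2-k)_+\,dx .
\end{equation}
Letting $k\downarrow0$ and using Fatou's lemma, we see that this also holds for $k=0$. Hence $S_t$ preserves order and does not increase distances in $L^1$ or in $L^\infty$.

Since $S_t0=0$, the semigroup extends from $L^1\cap L^2$ to a contraction semigroup on $L^1$ with the same symmetries. As in \cite{V}, the solution with datum $u_0\in L^1$ is $S_tu_0$. To include singular data, we call \emph{solution} any map $u:(0,\infty)\to L^1$ with $u(t+\tau)=S_\tau u(t)$ for all $t,\tau>0$.

\subsection{Boundedness and continuity}

\begin{theorem}\label{thm.smooth}
There is $C=C(N,s,p)$ such that, for all $f_1,f_2\in L^1$ and $t>0$,
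\begin{equation}\label{smooth}
\|S_tf_1-S_tf_2\|_\infty\le C\,t^{-\alpha}\,\|f_1-f_2\|_1^{sp\beta}.
\end{equation}
In particular, $S_tf$ is bounded and uniformly continuous for $f\in L^1$ and $t>0$.
\end{theorem}

\begin{proof}
By density we may assume $f_1,f_2\in L^1\cap L^2$. Let $w(t)=S_tf_1-S_tf_2$ and $m=\|f_1-f_2\|_1>0$. Given $k>0$, define $r$ by $|B_r|=4m/k$. Since $|\{w>k/2\}|\le2m/k$, we have $w\le k/2$ on at least half of every ball $B_r(x)$. Keeping only these points $y$ in $\cD_k$, we find
\[
\cD_k(w)\ge c\,k^{p-1}r^{-sp}\,|\{w>k\}|=c_0\,m^{-sp/N}k^{1+1/\alpha}\,|\{w>k\}|,
\]
with $c_0=c_0(N,s,p)$; here we used $1/\alpha=p-2+sp/N$. The level
\[
k(t)=(\alpha/c_0)^{\alpha}\,m^{sp\beta}\,t^{-\alpha}
\]
solves $-k'=c_0\,m^{-sp/N}k^{1+1/\alpha}$. With this choice, \eqref{kato} shows that $\int(w-k)_+\,dx$ is nonincreasing. This integral is at most $\|w(t)\|_2^2/k(t)$, which tends to $0$ as $t\to0$. Therefore $w\le k$, and exchanging $f_1$ and $f_2$ gives \eqref{smooth}.

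The choice $f_2=0$ gives boundedness. Taking for $f_2$ a translate of $f_1=f$ gives $\|S_tf(\cdot+z)-S_tf\|_\infty\to0$ as $z\to0$, so $S_tf$ has a uniformly continuous representative.
\end{proof}

Smoothing estimates for differences go back to V\'eron \cite{Ve}. Coulhon and Hauer \cite{CH} derive them from Gagliardo--Nirenberg inequalities for a class of operators that includes fractional $p$-Laplacians. Our lower bound for $\cD_k$ is an integrated form of the nonlinear maximum principles of \cite{CC,CV}. Time-dependent levels and barriers are also used in nonlocal regularity theory, see \cite{KW,P}.

\subsection{Radial monotonicity}

We prove the reflection principle by polarization, a classical device \cite{BT}.

\begin{proposition}\label{prop.rad}
If $f\in L^1\cap L^2$ is radial and nonincreasing in $|x|$, then so is $u(t)=S_tf$.
\end{proposition}

\begin{proof}
Let $H$ be an open half-space with $0\notin H$, and let $\tilde x$ be the mirror image of $x$ in $\partial H$. Define $u^H$ by placing, for each $x\in H$, the smaller of the values $u(x),u(\tilde x)$ at $x$ and the larger at $\tilde x$.

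We claim that $\cJ(u^H)\le\cJ(u)$. For $x,y\in H$, let $a,\tilde a,b,\tilde b$ be the values of $u$ at $x,\tilde x,y,\tilde y$, and put
\[
\Sigma_1=|a-b|^p+|\tilde a-\tilde b|^p,\qquad \Sigma_2=|a-\tilde b|^p+|\tilde a-b|^p .
\]
With $\kappa=|x-y|^{-N-sp}$ and $\tilde\kappa=|x-\tilde y|^{-N-sp}\le\kappa$, we have
\[
2p\,\cJ(u)=\iint_{H\times H}\big[(\kappa-\tilde\kappa)\,\Sigma_1+\tilde\kappa\,(\Sigma_1+\Sigma_2)\big]\,dx\,dy .
\]
Passing to $u^H$ leaves $\Sigma_1+\Sigma_2$ unchanged. By convexity of $|\cdot|^p$, it replaces $\Sigma_1$ by $\min\{\Sigma_1,\Sigma_2\}$. This proves the claim.

By the definition of the subdifferential,
\[
\frac12\frac d{dt}\int_H(u(x,t)-u(\tilde x,t))_+^2\,dx=\int(u^H-u)\,\cL u\,dx\le\cJ(u^H)-\cJ(u)\le0 .
\]
The integral on the left vanishes at $t=0$, so $u(x,t)\le u(\tilde x,t)$ for $x\in H$. Given $x'\ne x$ with $|x'|\le|x|$, the choice $H=\{y:|y-x|<|y-x'|\}$ yields $u(x,t)\le u(x',t)$.
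\end{proof}

\section{The barrier. Upper bound for the tail}\label{sec.barr}

Fix $g\in C^2(\ren)$ with $g\ge1$ in $B_1$ and $g(x)=|x|^{-(N+sp)}$ for $|x|\ge1$. This function is comparable to $(1+|x|)^{-(N+sp)}$ and belongs to $X$.

\begin{lemma}\label{lem.g}
We have $g\in D(\cL)$ and $\int\cL g\,dx=0$. Moreover, $|\cL g|\le C_0\,g$ for some constant $C_0$.
\end{lemma}

\begin{proof}
As in \cite[Section 12.1]{V}, we symmetrize the integrand:
\[
\Gamma(x,z)=\Phi(g(x)-g(x+z))+\Phi(g(x)-g(x-z)).
\]
Thus $\Gamma=\Phi(a)-\Phi(b)$ with $a=g(x)-g(x+z)$ and $b=g(x-z)-g(x)$. For $|z|\le1$, Taylor's formula gives $|a|,|b|\le C|z|$ and $|a-b|\le Cg(x)|z|^2$, so that $|\Gamma|\le Cg(x)|z|^p$. For $|z|>1$, since $g$ is bounded,
\[
|\Gamma|\,|z|^{-N-sp}\le C\big(g(x)+g(x+z)+g(x-z)\big)\,g(z).
\]
Also $\int g(x\pm z)g(z)\,dz\le Cg(x)$, because one of $|x\pm z|$ and $|z|$ is at least $|x|/2$. Altogether,
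\[
\frac12\int|\Gamma(x,z)|\,|z|^{-N-sp}\,dz\le C_0\,g(x).
\]
Put $h(x)=\frac12\int\Gamma(x,z)|z|^{-N-sp}\,dz$, and let $\psi\in X$ or $\psi\equiv1$. By Fubini's theorem we may compute $\int\psi h\,dx$ by integrating first in $x$. Replacing $x$ by $x+z$ in the second term of $\Gamma$, we get
\[
\int\psi h\,dx=\frac12\iint\Phi(g(x)-g(x+z))\,(\psi(x)-\psi(x+z))\,\frac{dx\,dz}{|z|^{N+sp}} .
\]
Hence $h=\cL g$ and $\int h\,dx=0$.
\end{proof}

The barrier need not be a supersolution near the origin, because the smoothing effect already keeps the solution below it there.

\begin{theorem}\label{thm.barr}
Let $f$ be bounded and compactly supported, and let $u(t)=S_tf$. There are constants $A,R,K>0$ such that, for all $t\ge0$,
\begin{equation}\label{tail}
|u(x,t)|\le W(x,t):=\frac{A}{(t+1)^{\alpha}}\;g\Big(\frac{x}{R(t+1)^\beta}\Big)\le K\,\frac{(t+1)^{sp\beta}}{|x|^{N+sp}} .
\end{equation}
\end{theorem}

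\begin{proof}
By \eqref{smooth} and the bound $\|u(t)\|_\infty\le\|f\|_\infty$, we can choose $A$ with $|u|\le A(t+1)^{-\alpha}$ for all $t\ge0$. Take $R$ so large that $f$ is supported in $B_R$ and $C_0A^{p-2}R^{-sp}\le sp\beta$. Then $W$ is admissible and $f\le W(0)$. Lemma \ref{lem.g}, scaling and \eqref{exp} give
\[
|\cL W|\le C_0A^{p-2}R^{-sp}\,\frac{W}{t+1}\le sp\beta\,\frac W{t+1}.
\]
At a point where $u>W$, the value of $g$ in \eqref{tail} is less than $1$, so $|x|>R(t+1)^\beta$. In that region $W=AR^{N+sp}(t+1)^{sp\beta}|x|^{-N-sp}$, and $\partial_tW=sp\beta\,W/(t+1)$. Hence $\cP W\ge0$ on $\{u>W\}$.

By Lemma \ref{lem.kato}, $\int(u-W-k)_+\,dx$ remains zero for every constant $k>0$. Thus $u\le W$, and the same argument applies to $-u$. The last inequality in \eqref{tail} holds because $g(x)\le C|x|^{-N-sp}$.
\end{proof}

\section{Mass conservation}\label{sec.mass}

\begin{theorem}\label{thm.mass}
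For all $f\in L^1$ and $T>0$ we have $\int S_Tf\,dx=\int f\,dx$.
\end{theorem}

\begin{proof}
By density we may take $f$ bounded and compactly supported. Let $u(t)=S_tf$. By \eqref{tail} there is $\Lambda>0$ such that $w=\Lambda g-u$ is positive in $\ren\times[0,T]$. Lemma \ref{lem.kato}, with $u_1=\Lambda g$, $u_2=u$ and a constant $k>0$, gives
\[
\int(w(T)-k)_+\,dx-\int(w(0)-k)_+\,dx\le\Lambda^{p-1}\int_0^T\!\!\int_{\{w>k\}}\cL g\,dx\,dt .
\]
Let $k\downarrow0$. The left side tends to $\int f\,dx-\int u(T)\,dx$. The right side tends to $0$, since $\cL g$ is integrable with zero integral. So $\int u(T)\,dx\ge\int f\,dx$. The same inequality for $-f$ gives equality.
\end{proof}

\section{Quantitative $L^1$ dissipation for differences}\label{sec.diss}

If two solutions have the same mass, the positive and negative parts of their difference have equal integrals. The tail bound keeps most of both parts in a ball of radius of order $t^\beta$. There they cancel each other at a rate of order $1/t$, which is not integrable in time. The argument is in the spirit of the Doeblin--Harris method for Markov chains \cite{MT}. Define $\theta>0$ by
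\[
\frac1\theta=p-1+\frac1{sp\beta}.
\]

\begin{theorem}\label{thm.mix}
Let $f_1,f_2\in L^1\cap L^2$ have the same integral, and let $w(t)=S_tf_1-S_tf_2$. Assume that
\[
\|w(0)\|_1\le K,\qquad |w(x,t)|\le K(t+1)^{sp\beta}|x|^{-(N+sp)}\quad\text{for } t>0 .
\]
Then $\|w(T)\|_1\le C\,(\log(T+1))^{-\theta}$ for all $T>0$, with $C=C(N,s,p,K)$.
\end{theorem}

\begin{proof}
All constants in this proof depend only on $N,s,p,K$. Let $m=\|w(T)\|_1/4$, which we may assume positive, and let $0<t<T$. By mass conservation and $L^1$ contraction,
\[
\int w_+(t)\,dx=\int w_-(t)\,dx=\tfrac12\|w(t)\|_1\ge2m .
\]
The tail bound gives $\int_{|x|>r}|w(t)|\,dx\le C_1(t+1)^{sp\beta}r^{-sp}$. We make the right side equal to $m$ by choosing
\[
r=(C_1/m)^{1/(sp)}\,(t+1)^\beta .
\]
Then $\int_{B_r}w_\pm(t)\,dx\ge m$. Split $B_r$ into $E_+=B_r\cap\{w(t)>0\}$ and $E_-=B_r\setminus E_+$. At time $t$ we have
\[
\iint_{E_+\times E_-}(w(x)-w(y))\,dx\,dy=|E_-|\int_{B_r}w_+\,dx+|E_+|\int_{B_r}w_-\,dx\ge m\,|B_r| .
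\]
The set $E_+\times E_-$ has measure at most $|B_r|^2$, and $|x-y|\le2r$ on it. H\"older's inequality therefore gives
\[
\cD_0(w(t))\ge\frac{2^{2-p}}{(2r)^{N+sp}}\,\frac{(m|B_r|)^{p-1}}{|B_r|^{2(p-2)}}=c\,m^{p-1}r^{-1/\beta}=\frac{c'\,m^{1/\theta}}{t+1}.
\]
Inserting this in \eqref{contr} with $k=0$, we obtain $c'\,m^{1/\theta}\log(T+1)\le K$.
\end{proof}

\section{Existence of the self-similar solution}\label{sec.ex}

Let $f=\mathbf 1_{B_1}/|B_1|$ and $u(t)=S_tf$. The rescaled solutions $u_\lambda$ of \eqref{scal} are nonnegative and have unit mass. By \eqref{tail} they satisfy
\begin{equation}\label{tail.l}
u_\lambda(x,t)\le K\,(t+1/\lambda)^{sp\beta}\,|x|^{-(N+sp)} .
\end{equation}
So Theorem \ref{thm.mix} applies to $u_\lambda-u$, with one constant for all $\lambda\ge1$. In terms of $v(y,t)=t^\alpha u(t^\beta y,t)$, it says that
\[
\|v(\lambda t)-v(t)\|_1=\|u_\lambda(t)-u(t)\|_1\le C\,(\log(t+1))^{-\theta}\qquad\text{for }\lambda\ge1,\ t>0 .
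\]
This is the Cauchy criterion. Hence $v(t)$ converges in $L^1$, as $t\to\infty$, to some $F\ge0$ with $\int F\,dx=1$. For each $t>0$, as $\lambda\to\infty$,
\[
u_\lambda(x,t)=t^{-\alpha}v(xt^{-\beta},\lambda t)\ \longrightarrow\ U(x,t):=t^{-\alpha}F(xt^{-\beta})\qquad\text{in }L^1 .
\]
Passing to the limit in $u_\lambda(t+\tau)=S_\tau u_\lambda(t)$ shows that $U$ is a solution. It is self-similar, and $U(t)\to\delta$ as $t\to0$ because $\alpha=N\beta$ and $\int F\,dx=1$. By \eqref{scal}, $U_M(x,t)=MU(x,M^{p-2}t)$ is a self-similar fundamental solution with mass $M$. In view of \eqref{exp}, this is formula \eqref{UM}.

The profile $F=S_{1/2}U(1/2)$ is bounded and continuous by Theorem \ref{thm.smooth}. It is radial and nonincreasing, since every $v(t)$ is so by Proposition \ref{prop.rad}. Finally, \eqref{tail.l} gives $F(r)\le Kr^{-(N+sp)}$. Thus, for every real $M$,
\begin{equation}\label{tail.U}
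|U_M(x,t)|\le C_M\,t^{sp\beta}\,|x|^{-(N+sp)} .
\end{equation}

\section{Positivity and precise tail behaviour}\label{sec.pos}

Since $U(t)\in L^2$ for $t>0$, the equation $\partial_tU+\cL U=0$ holds in $L^2$ for a.e.\ $t$. At one such time we differentiate the identity $\int U(t)\psi\,dx=\int F(y)\psi(t^\beta y)\,dy$ and use \eqref{weak}. After rescaling we obtain the profile equation: for all $\psi\in C_c^\infty(\ren)$,
\begin{equation}\label{prof}
\frac12\iint\Phi(F(x)-F(y))\,(\psi(x)-\psi(y))\,d\mu=-\beta\int F\;x\cdot\nabla\psi\,dx .
\end{equation}

\subsection{The lower bound}

Choose $0<r_0<r_1$ with $F(r_0)>F(r_1)$. Let $\eta$ be smooth, radial and nonincreasing, equal to $1$ in $B_1$ and to $0$ outside $B_2$. Take $\psi(x)=\eta(x/r)$ in \eqref{prof}, with $r\ge r_1$.

Both $F$ and $\psi$ are radially nonincreasing, so the integrand on the left is nonnegative. Keeping only $|x|<r_0$ and $|y|>2r$, we bound the left side from below by
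\[
\tfrac12\,(F(r_0)-F(r_1))^{p-1}\,|B_{r_0}|\int_{|y|>2r}(2|y|)^{-N-sp}\,dy=c\,r^{-sp}.
\]
The function $-x\cdot\nabla\psi$ is bounded independently of $r$ and vanishes outside $B_{2r}\setminus B_r$. So the right side is at most $Cr^NF(r)$. Therefore $F(r)\ge c\,r^{-(N+sp)}$ for $r\ge r_1$. By monotonicity $F$ is positive everywhere, and the bound holds for all $r\ge1$ with a smaller constant.

\subsection{Strict monotonicity}

Suppose that $F$ equals a constant $\ell>0$ on an annulus $\Omega=\{a<|x|<b\}$. Taking $\psi\in C_c^\infty(\Omega)$ in \eqref{prof}, we find for $x\in\Omega$
\[
\int_{|y|>b}\frac{(\ell-F(y))^{p-1}}{|x-y|^{N+sp}}\,dy=\alpha\ell+\int_{|y|<a}\frac{(F(y)-\ell)^{p-1}}{|x-y|^{N+sp}}\,dy .
\]
The right side is nonincreasing in $|x|$, since $|x-y|$ grows as $x$ moves outwards along a ray when $|x|>|y|$. The left side defines a smooth radial function in $B_b$. Its Laplacian is positive, because $\Delta|x|^{-N-sp}>0$ for $x\ne0$ and $F<\ell$ near infinity. So it is strictly increasing in $|x|$, a contradiction.

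This proves all of Theorem \ref{thm.fs} except uniqueness.

\section{Asymptotic behaviour. Uniqueness}\label{sec.ab}

\begin{proof}[Proof of Theorem \ref{thm.ab}]
We prove the statement for any solution $u:(0,\infty)\to L^1$, with $M=\int u(1)\,dx$ and with the function $U_M$ constructed above. If $u(t)=S_tu_0$, then $M=\int u_0\,dx$ by Theorem \ref{thm.mass}.

Given $\varepsilon>0$, choose a bounded, compactly supported $f$ with $\int f\,dx=M$ and $\|u(1)-f\|_1\le\varepsilon$. By \eqref{tail} and \eqref{tail.U}, Theorem \ref{thm.mix} applies to the data $f$ and $U_M(1)$. So the last term in
\[
\|u(t+1)-U_M(t+1)\|_1\le\varepsilon+\|S_tf-S_tU_M(1)\|_1
\]
tends to $0$ as $t\to\infty$. This proves the convergence in $L^1$. Applying \eqref{smooth} between the times $t/2$ and $t$, we then get
\[
t^\alpha\|u(t)-U_M(t)\|_\infty\le C\,\|u(t/2)-U_M(t/2)\|_1^{sp\beta}\longrightarrow0 .\qedhere
\]
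\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm.fs}]
Let $V(x,t)=t^{-a}G(xt^{-b})$ be a fundamental solution with mass $M>0$. We assume no sign or symmetry for $G\in L^1$. Letting $t\to0$ in $V(x,2t)=2^{-a}V(2^{-b}x,t)$ gives $a=Nb$. The limit of $V(t)$ as $t\to0$ is then $0$ if $b<0$, is $G$ if $b=0$, and is $(\int G\,dx)\,\delta$ if $b>0$. Hence $b>0$ and $\int G\,dx=M$.

By the convergence just proved, with $\lambda=t^{\beta-b}$,
\[
\|\lambda^NG(\lambda\,\cdot)-U_M(1)\|_1=\|V(t)-U_M(t)\|_1\longrightarrow0\qquad\text{as }t\to\infty .
\]
If $b\ne\beta$, then $\lambda$ tends to $0$ or to $\infty$, and the integral of $\lambda^NG(\lambda\,\cdot)$ over $B_2\setminus B_1$ tends to $0$. This is impossible, since $U_M(1)>0$. Thus $b=\beta$ and $G=U_M(1)$, that is, $V=U_M$.
\end{proof}

\section{Final comments}

\noindent$\bullet$ The proof also gives a rate, a question not treated in \cite{V}. If $u_0$ is bounded and compactly supported, Theorem \ref{thm.mix} applies directly to $u(1)$ and $U_M(1)$. As $t\to\infty$ we obtain
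\[
\|u(t)-U_M(t)\|_1=O\big((\log t)^{-\theta}\big),\qquad t^\alpha\|u(t)-U_M(t)\|_\infty=O\big((\log t)^{-sp\beta\theta}\big).
\]
We do not claim that these rates are sharp.

\medskip
\noindent$\bullet$ As in \cite{V}, uniqueness is asserted among self-similar solutions. We have not addressed whether every fundamental solution is self-similar.

\end{document}
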